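\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\cc}{{\cal C}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cg}{{\cal G}}
\newcommand{\ch}{{\cal H}}

\begin{document}

\begin{center}
{\bf\Large Homogeneous sets and linear spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
{\small A $3$-uniform hypergraph is called $D_2$-free if no four of its
vertices induce exactly two hyperedges. Gishboliner and Tomon proved
that every such hypergraph on $n$ vertices has a clique or an
independent set of size $n^c$. Their constant $c$ is smaller than
$0.005$, and Axenovich, Brada\v{c}, Gishboliner, Mubayi, and Weber
showed that it cannot be raised above $1/3$. We give a complete
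description of $D_2$-free hypergraphs: they are built recursively by
placing smaller ones on the lines of a linear space and by taking
complements. We deduce that each of them has a clique or an independent
set of size $\Omega((n\log n)^{1/5})$, and we construct examples in
which all cliques and independent sets have size $O(n^{1/4}\log n)$.
The best exponent therefore lies between $1/5$ and $1/4$. We do not
determine it, but we show that moving either end of this interval would
have consequences for arcs, or sets close to arcs, in finite geometries.}

\section{Introduction}\label{sec.intro}

Graphs with no induced four-vertex path $P_4$ are described by a
theorem of Seinsche~\cite{Sei}:
\begin{quote}{\em If a graph with at least two vertices contains no
induced $P_4$, then the graph or its complement is disconnected.}
\end{quote}
It follows by induction that such a graph on $n$ vertices has a clique
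or an independent set of size at least $\sqrt n$. Erd\H os and
Hajnal~\cite{EH} asked whether excluding any one induced subgraph
forces a clique or an independent set of polynomial size. Our subject
is the corresponding question for hypergraphs.

Unless we say otherwise, a {\em hypergraph\/} $\ch=(V,\ce)$ is finite
and $3$-uniform. Its {\em complement\/} is
$(V,\binom V3\setminus\ce)$, and $\ch[W]$ is the sub-hypergraph induced
by $W$. A set of vertices is a {\em clique\/} if all its three-point
subsets are hyperedges, {\em independent\/} if none of them is, and
{\em homogeneous\/} in either case. The largest sizes of a clique and
of an independent set are $\omega(\ch)$ and $\alpha(\ch)$. We write
$D_2$ for the hypergraph with four vertices and two hyperedges, and we
call $\ch$ {\em $D_2$-free\/} if it has no induced sub-hypergraph
isomorphic to $D_2$. Logarithms are natural unless a base is shown.

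\bigskip

Gishboliner and Tomon~\cite{GT} proved that excluding $D_2$ forces
homogeneous sets of polynomial size. They also proved that this is the
only case of its kind: no other $k$-uniform hypergraph with $k\ge3$ and
with more than $k$ vertices has this effect. For a single excluded
hypergraph, then, the quantitative problem is to find the growth of
\[
f(n)=\min\bigl\{\max\{\alpha(\ch),\omega(\ch)\}:\
\ch\text{ is $D_2$-free and has $n$ vertices}\bigr\}.
\]
The best bounds in the literature known to us are
\begin{equation}\label{eq.old}
n^{c}\;\le\; f(n)\;\le\; O(n^{1/3}\log^{4/3}n).
\end{equation}
The lower bound is that of~\cite{GT}; Axenovich, Mubayi, and
Weber~\cite{AMW} note that its constant $c$ is less than $0.005$. The
upper bound is due to Axenovich, Brada\v{c}, Gishboliner, Mubayi, and
Weber~\cite{ABGMW}. We will improve both exponents:
\begin{equation}\label{eq.new}
\Omega\bigl((n\log n)^{1/5}\bigr)\;\le\; f(n)\;\le\; O(n^{1/4}\log n).
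\end{equation}
The lower bound is proved in Section~\ref{sec.lower} and the upper
bound in Section~\ref{sec.upper}. They fall short of determining the
exponent of $f$; Section~\ref{sec.gap} identifies geometric
questions that stand in the way. What we do determine completely, in
Section~\ref{sec.structure}, is the structure of $D_2$-free hypergraphs.

\bigskip

A {\em linear space\/} is a finite set of {\em points\/} with a family
of subsets, called {\em lines,} such that every line has at least two
points and every two points lie on exactly one line. It is
{\em proper\/} if no line contains all the points. An {\em arc\/} is a
set of points that meets each line at most twice. We say that a linear
space on $V$ {\em carries\/} a hypergraph $(V,\ce)$ if every hyperedge
is contained in a line. In this case all arcs are independent sets.

\begin{theorem}\label{thm.glue}
If a linear space carries $\ch$ and $\ch[L]$ is $D_2$-free for each of
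its lines $L$, then $\ch$ is $D_2$-free.
\end{theorem}

\begin{proof}
The two hyperedges of a copy of $D_2$ have two vertices in common. The
line through these two vertices contains both hyperedges, and so it
contains the whole copy.
\end{proof}

For instance, a disjoint union of $D_2$-free hypergraphs is $D_2$-free.
The {\em join\/} of vertex-disjoint hypergraphs $\ch_1,\ldots,\ch_k$ is
their union together with all the triples that lie in no single
$\ch_i$. Its complement is the disjoint union of the complements of the
$\ch_i$, and $D_2$ is isomorphic to its own complement. Therefore
\begin{equation}\label{eq.join}
\begin{array}{l}
\mbox{\em the join $\ch$ of $D_2$-free hypergraphs $\ch_1,\ldots,\ch_k$ is
$D_2$-free, with}\\[2pt]
\omega(\ch)\le\sum_i\omega(\ch_i)\quad\mbox{\em and}\quad
\alpha(\ch)\le\max\{2,\alpha(\ch_1),\ldots,\alpha(\ch_k)\}.
\end{array}
\end{equation}

Here is the example that we shall need most. A {\em colouring\/} of a
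linear space assigns red or blue to every pair $(x,L)$ such that $L$ is
a line and $x\in L$; a point may have different colours on different
lines. The {\em split hypergraph\/} of the colouring consists of the
collinear triples that have both colours on their line. Each line
induces a join of at most two hypergraphs without hyperedges. A clique
with three or more vertices lies on one line and has at most two points
of each colour there. Hence
\begin{equation}\label{eq.split}
\mbox{\em split hypergraphs are $D_2$-free and have no clique of size five.}
\end{equation}

It will be convenient to let $N(h)$ denote the largest number of
vertices in a $D_2$-free hypergraph with no homogeneous set larger than
$h$. Thus $f(n)\le h$ if and only if $n\le N(h)$.

\section{An analogue of Seinsche's theorem}\label{sec.structure}

Two subclasses of $D_2$-free hypergraphs have known descriptions.
Excluding also four vertices with three hyperedges leaves the
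hypergraphs of collinear triples in linear spaces~\cite{BBC,ABGMW};
excluding also four vertices with four hyperedges leaves the
hypergraphs whose tight components are stars~\cite{ABGMW}. For the
whole class, the proofs in~\cite{GT} rest on an approximate
decomposition. The following decomposition is exact.

\begin{theorem}\label{thm.structure}
A hypergraph $\ch$ with at least three vertices is $D_2$-free if and
only if $\ch$ or its complement is carried by a proper linear space in
which every line induces a $D_2$-free sub-hypergraph.
\end{theorem}

The {\em link\/} of a vertex $p$ in $(V,\ce)$ is the graph on
$V\setminus\{p\}$ whose edges are the pairs $xy$ with
$\{p,x,y\}\in\ce$. A set $W$ of vertices is {\em closed\/} if it
contains every hyperedge that has at least two vertices in $W$.
Intersections of closed sets are closed, and so any two distinct
vertices $x,y$ lie in a smallest closed set $[xy]$; this is the closure
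line of Chen and Chv\'atal~\cite{CC}. Claims (i)--(iii) below come from
Beaudou et al.~\cite[proof of Theorem 2]{BBC}, and (ii) is also
in~\cite{GT}. We include their short proofs.

\begin{proof}
The ``if'' part follows from Theorem~\ref{thm.glue}. For the converse,
let $\ch=(V,\ce)$ be $D_2$-free and let $p$ be any of its vertices.
Counting hyperedges on $p,x,y,z$ shows that
\begin{itemize}
\item[(i)] if $x,y,z$ induce exactly two edges in the link of $p$, then
$\{x,y,z\}\in\ce$; if they induce exactly one, then
$\{x,y,z\}\notin\ce$.
\end{itemize}
If $wxyz$ were an induced path in the link, then by (i) its vertices
would induce the hyperedges $\{w,x,y\}$ and $\{x,y,z\}$ and no others.
Thus
\begin{itemize}
\item[(ii)] the link of $p$ contains no induced $P_4$.
\end{itemize}
Next, we show that
\begin{itemize}
\item[(iii)] if $C$ is the vertex set of a component of the link of
$p$, then $C\cup\{p\}$ is closed.
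\end{itemize}
Take distinct $x,y$ in $C\cup\{p\}$ and take $z$ outside this set; we
must check that $\{x,y,z\}\notin\ce$. This is clear if $p\in\{x,y\}$,
and it follows from (i) if $x,y$ are adjacent in the link. In the
remaining case, (ii) provides a common neighbour $w$ of $x$ and $y$. By
(i), the triple $\{x,w,y\}$ is a hyperedge while $\{x,w,z\}$ and
$\{y,w,z\}$ are not. Since $x,y,z,w$ do not induce $D_2$, neither is
$\{x,y,z\}$.

\medskip

A closed set that contains $p$ and another vertex $x$ contains all the
neighbours of $x$ in the link of $p$, and so it contains the whole
component of $x$. Together with (iii), this gives
\begin{itemize}
\item[(iv)] $[px]\setminus\{p\}$ is the component of $x$ in the link of
$p$. In particular, $[py]=[px]$ whenever $y\in[px]\setminus\{p\}$.
\end{itemize}
Since $p$ was arbitrary, we can now prove that
\begin{itemize}
\item[(v)] the sets $[xy]$ are the lines of a linear space that carries
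$\ch$.
\end{itemize}
Let $u,v$ be distinct vertices of $[xy]$, labelled so that $u\ne x$.
Applying (iv) with $p=x$, we get $[xu]=[xy]$. This set contains $v$,
and so (iv) with $p=u$ gives $[uv]=[ux]=[xy]$. Hence $[uv]$ is the only
one of our sets that contains both $u$ and $v$. Every hyperedge
$\{x,y,z\}$ is contained in $[xy]$, and (v) follows.

\medskip

Finally, fix a vertex $p$. By (ii) and Seinsche's theorem, its link is
disconnected in $\ch$ or in the complement of $\ch$. Since the
complement is $D_2$-free as well, we may assume the former. Then (iv)
shows that no line through $p$ equals $V$, and so the linear space in
(v) is proper.
\end{proof}

\section{Large homogeneous sets}\label{sec.lower}

For an integer $h\ge2$, let $\rho(h)$ denote the largest number of
points in a linear space that has no line with more than $h^2$ points
and no arc with more than $h$ points. In a linear space with at least
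two points, the lines that meet a maximal arc twice cover all the
points. Hence
\begin{equation}\label{eq.rho}
\rho(h)\;\le\;\tbinom h2h^2\;\le\;\tfrac12h^4.
\end{equation}

The {\em sum\/} of disjoint linear spaces keeps all their lines and
joins points of different summands by two-point lines. Its largest arc
is the union of largest arcs of the summands. The sum of
$\lfloor h/2\rfloor$ single lines with $h^2$ points each shows that
\begin{equation}\label{eq.rholow}
\rho(h)\;\ge\;\lfloor h/2\rfloor h^2.
\end{equation}
Sums also yield the following fact.

\begin{lemma}\label{lem.rho}
If a linear space has no line with more than $h^2$ points and its
largest arc has $a$ points, where $1\le a\le h$, then it has at most
$2a\rho(h)/h$ points.
\end{lemma}

\begin{proof}
The sum of $\lfloor h/a\rfloor$ copies of the space has at most
$\rho(h)$ points, and $\lfloor h/a\rfloor\ge h/(2a)$.
\end{proof}

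\begin{theorem}\label{thm.lower}
For every $h\ge2$, we have $N(h)\le h^4+h\rho(h)$.
\end{theorem}

\begin{proof}
Fix $h$ and write $K=h^2+\rho(h)/h$. We will prove by induction on $n$
that
\begin{itemize}
\item[($\star$)] every $D_2$-free hypergraph $\ch$ with $n\ge1$
vertices and with no homogeneous set larger than $h$ satisfies
$n\le K\alpha(\ch)\omega(\ch)-h^2$.
\end{itemize}
This suffices, since $Kh^2=h^4+h\rho(h)$.

By (\ref{eq.rholow}), we have $K\ge h^2+1$, which settles the cases
$n=1$ and $n=2$. Now let $\ch=(V,\ce)$ have $n\ge3$ vertices and write
$\omega=\omega(\ch)$; note that $\omega\ge2$. Since ($\star$) is
unchanged by complementation, Theorem~\ref{thm.structure} lets us
assume that a proper linear space carries $\ch$.

Choose lines $L_1,L_2,\ldots$ for as long as possible, subject to the
condition that each of the sets
\[
V_i=L_i\setminus(L_1\cup\ldots\cup L_{i-1})
\]
has more than $h^2$ points. Let $t$ be the number of lines chosen
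(possibly $t=0$) and let $R$ be the set of points on none of them. Then
$R,V_1,\ldots,V_t$ partition $V$, and no line has more than $h^2$
points in $R$.

Let $A$ be a largest arc contained in $R$. It is independent, and so
$\abs A\le h$. Intersections of lines with $R$ that have at least two
points make $R$ a linear space. If $R\ne\emptyset$, then
Lemma~\ref{lem.rho} gives $\abs R\le2(K-h^2)\abs A$ with $\abs A\ge1$,
and so
\begin{itemize}
\item[(i)] $R\ne\emptyset\;\Rightarrow\;\abs R\le K\abs A\omega-h^2$.
\end{itemize}

We are going to enlarge $A$ by adding sets $I_t,I_{t-1},\ldots,I_1$, in
this order, with $I_i\subseteq V_i$. Suppose that
\[
J=A\cup I_t\cup\ldots\cup I_{i+1}
\]
has been constructed and is independent. Then $\abs J\le h$, and the
order of the construction guarantees that $J\cap L_i=\emptyset$. Each
line through two points of $J$ therefore meets $L_i$ at most once.
Delete the points of all these lines from $V_i$ and call the remaining
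set $U_i$. At most $\binom h2$ points are deleted, and so
\[
U_i\ne\emptyset\quad\text{and}\quad\abs{V_i}\le\abs{U_i}+h^2/2.
\]
Let $I_i$ be a largest independent set of $\ch[U_i]$. We claim that
\begin{itemize}
\item[(ii)] $J\cup I_i$ is independent.
\end{itemize}
A triple with two points in $J$ and one in $I_i$ is not collinear, by
the definition of $U_i$. A triple with two points in $I_i$ and one in
$J$ is not collinear either, since $J$ misses $L_i$. All hyperedges are
collinear, and (ii) follows.

Since $U_i\subseteq L_i\ne V$, the induction hypothesis applies to
$\ch[U_i]$. It gives $\abs{U_i}\le K\abs{I_i}\omega-h^2$, and so
\begin{itemize}
\item[(iii)] $\abs{V_i}\le K\abs{I_i}\omega-h^2/2$.
\end{itemize}
At the end of the construction, (ii) shows that
$\abs A+\sum_i\abs{I_i}\le\alpha(\ch)$. Two cases remain.

\medskip

{\sc Case 1:} $R\ne\emptyset$.\\
Adding (i) to the $t$ inequalities (iii), we get
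$n\le K\alpha(\ch)\omega-h^2$.

\medskip

{\sc Case 2:} $R=\emptyset$.\\
Since the linear space is proper, $t\ge2$. Adding the inequalities
(iii), we get
$n\le K\alpha(\ch)\omega-th^2/2\le K\alpha(\ch)\omega-h^2$.
\end{proof}

To gain a logarithmic factor over (\ref{eq.rho}), we use a theorem of
Kostochka, Mubayi, and Verstra\"ete~\cite{KMV}:
\begin{quote}{\em There is a positive constant $c$ with the following
property. If every two vertices of a hypergraph on $m$ vertices lie in
at most $d$ hyperedges, where $0<d<m/(\log m)^{27}$, then the
hypergraph has an independent set of size at least
$c\sqrt{(m/d)\log(m/d)}$.}
\end{quote}

\begin{corollary}\label{cor.lower}
We have $f(n)\ge n^{1/5}$ for all $n$, and
$f(n)=\Omega((n\log n)^{1/5})$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm.lower} and (\ref{eq.rho}) give
$N(h)\le h^4+h^5/2\le h^5$ for all $h\ge2$, which proves the first
assertion. For the second, let $h$ be large and consider a linear space
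with $m=\rho(h)$ points as in the definition of $\rho$. By
(\ref{eq.rholow}), we have $m\ge h^3/3$. Hence the theorem just quoted
applies to the collinear triples with $d=h^2$, and it gives
\[
h\;\ge\;c\sqrt{(m/h^2)\log(h/3)}.
\]
Thus $\rho(h)=O(h^4/\log h)$, and Theorem~\ref{thm.lower} gives
$N(h)=O(h^5/\log h)$.
\end{proof}

\section{Hypergraphs without large homogeneous sets}\label{sec.upper}

The upper bound in (\ref{eq.old}) comes from the collinear triples in a
random subset of a finite plane. There, lines are cliques, and both
cliques and independent sets have size about $n^{1/3}$. We will show
that passing to a split hypergraph removes all the large cliques
without enlarging the independent sets by more than polylogarithmic
factors. This leaves room for a join of many copies.

Arcs in random subsets of planes have been studied by the container
method in~\cite{RW,CLNZ,ABGMW}, and we follow the same scheme. In
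particular, a balanced family of collinear triples like the one below
is used by Chen, Liu, Nie, and Zeng~\cite{CLNZ}. Splitting each line at
random is a familiar device in graph Ramsey theory; see Mattheus and
Verstra\"ete~\cite{MV}.

Let $\Delta_j$ denote the largest number of hyperedges that contain $j$
given vertices. We use the container lemma of Balogh, Morris, and
Samotij~\cite{BMS} and of Saxton and Thomason~\cite{ST}, in the form
stated in~\cite[Section 3]{BMS2} and specialized to triples:
\begin{quote}{\em Let $(U,\ce)$ be a hypergraph with $\abs U=m$ and
$\ce\ne\emptyset$. Let $b,r$ be positive integers such that
\[
\Delta_j\le\Bigl(\frac bm\Bigr)^{j-1}\frac{\abs\ce}{r}
\qquad(j=1,2,3).
\]
Then there is a family of subsets of $U$, each of size at most
$m-2^{-12}r$ and indexed by subsets of $U$ of size at most $2b$, such
that every independent set is contained in one of them.}
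\end{quote}
Note that this family has at most $(m+1)^{2b}$ members.

\begin{lemma}\label{lem.containers}
There is a constant $B$ such that, for every sufficiently large prime
$q$, the affine plane of order $q$ has a colouring and a family $\cc$
of point sets with the following properties. The family has at most
$\exp(B\sqrt q\log^2q)$ members, each member has fewer than $128q$
points, and every independent set of the split hypergraph is contained
in a member.
\end{lemma}

\begin{proof}
Fix $q$ of the parallel classes of the plane. For each set $U$ of
points with $m=\abs U\ge128q$, write $t=\lfloor m/(2q)\rfloor$, so that
\[
t\ge64\quad\text{and}\quad 2qt\le m\le4qt.
\]
For each line $L$ in one of our classes, cut $U\cap L$ into
{\em groups\/} of $t$ points, with fewer than $t$ points left over.
Each class leaves fewer than $qt\le m/2$ points over, and so it yields
at least $q$ groups. Keep exactly $q$ groups from each class. In this
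way, before choosing any colours, we associate $q^2$ groups with $U$.
Every point lies in at most $q$ of them and every two points lie in at
most one.

Given a colouring, call a group {\em balanced\/} if each colour appears
on at least $t/4$ of its points, the colours being those on the line of
the group. We claim that
\begin{itemize}
\item[(i)] there is a colouring in which, for every $U$ with
$\abs U\ge128q$, at least half of the groups associated with $U$ are
balanced.
\end{itemize}
Choose all the colours independently and uniformly at random. By
Hoeffding's inequality, a given group is unbalanced with probability at
most $2e^{-t/8}\le e^{-t/16}$. For a fixed $U$, these $q^2$ events
depend on disjoint sets of pairs $(x,L)$, and so they are independent.
The probability that more than half of them occur is at most
\[
2^{q^2}e^{-tq^2/32}\;\le\;e^{-tq^2/64}\;\le\;e^{-mq/256}.
\]
There are at most $q^{2m}$ sets $U$ of size $m$, and
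$\sum_{m\ge1}q^{2m}e^{-mq/256}<1$ when $q$ is large. This proves (i).

\medskip

Fix such a colouring, let $\cg$ be its split hypergraph, and set
$b=\lceil6\sqrt q\,\rceil$. Our next claim is that
\begin{itemize}
\item[(ii)] every $U$ with $\abs U\ge128q$ has at most $(q^2+1)^{2b}$
subsets, each of size at most $(1-2^{-19})\abs U$, such that every
independent set of $\cg[U]$ is contained in one of them.
\end{itemize}
Let $\ce$ consist of the hyperedges of $\cg$ that lie inside groups
associated with $U$. A balanced group with $x$ red and $y$ blue points
contains
\[
\frac{xy(t-2)}2\;\ge\;\frac{3t^2(t-2)}{32}\;\ge\;\frac{t^3}{16}
\]
hyperedges, and so $\abs\ce\ge q^2t^3/32$. With
$r=\lfloor qt/16\rfloor$, we have $\abs\ce/r\ge qt^2/2$ and
$r\ge qt/32\ge m/128$. Since $b/m\ge b/(4qt)$, the hypergraph $(U,\ce)$
satisfies
\begin{align*}
\Delta_1&\;\le\;\frac{qt^2}2\;\le\;\frac{\abs\ce}r,\\
\Delta_2&\;\le\;t\;\le\;\frac{bt}8\;\le\;\frac bm\cdot\frac{\abs\ce}r,\\
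\Delta_3&\;=\;1\;\le\;\frac{b^2}{32q}\;\le\;
\Bigl(\frac bm\Bigr)^2\frac{\abs\ce}r.
\end{align*}
Independent sets of $\cg[U]$ are independent in $(U,\ce)$, and so the
container lemma yields (ii).

\medskip

Start with the family whose only member is the whole plane. In each
round, replace every member that has at least $128q$ points by the
subsets given by (ii). After $\lceil2^{19}\log q\rceil$ rounds, no such
member remains. Each round multiplies the size of the family by at most
$(q^2+1)^{2b}=\exp(O(\sqrt q\log q))$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm.k5}
There is a positive constant $c$ such that, for every sufficiently
large $h$, some $D_2$-free hypergraph with at least $ch^3/\log^4h$
vertices has no clique of size five and no independent set larger
than $h$.
\end{theorem}

\begin{proof}
Take a large prime $q$, with the split hypergraph $\cg$ and the family
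$\cc$ of Lemma~\ref{lem.containers}. We may assume that $B\ge128e^2$.
Set
\[
p=q^{-1/2}\log^2q,\qquad s=\lceil2B\sqrt q\log^2q\rceil,
\]
and let $X$ include each point independently with probability $p$. A
given member of $\cc$ has at least $s$ points in $X$ with probability
at most
\[
\binom{128q}{s}p^s\;\le\;\Bigl(\frac{128e\,qp}{s}\Bigr)^s\;\le\;e^{-s}.
\]
As $q$ grows, $\abs\cc e^{-s}$ tends to zero, and so does the
probability that $\abs X<pq^2/2$. Hence there is a set $X$ such that
\[
\abs X\ge\tfrac12q^{3/2}\log^2q\quad\text{and}\quad\alpha(\cg[X])<s.
\]
By (\ref{eq.split}), the hypergraph $\cg[X]$ is $D_2$-free and has no
clique of size five.

Given a large $h$, use Bertrand's postulate to choose $q$ between
$\gamma h^2/\log^4h$ and $2\gamma h^2/\log^4h$, where $\gamma$ is a
small positive constant. Then $\log h\le\log q\le2\log h$. It follows
that $s\le h$ if $\gamma$ is small enough, and that
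$\abs X\ge\frac12\gamma^{3/2}h^3/\log^4h$.
\end{proof}

\begin{corollary}\label{cor.upper}
We have $N(h)=\Omega(h^4/\log^4h)$ and $f(n)=O(n^{1/4}\log n)$.
\end{corollary}

\begin{proof}
Take the join of $\lfloor h/4\rfloor$ copies of the hypergraph in
Theorem~\ref{thm.k5}. By (\ref{eq.join}), it is $D_2$-free and has no
homogeneous set larger than $h$. This proves the first assertion, which
implies that $N(\lceil Cn^{1/4}\log n\rceil)\ge n$ for a suitable
constant $C$ and all large $n$.
\end{proof}

\section{The remaining gap}\label{sec.gap}

Corollaries~\ref{cor.lower} and~\ref{cor.upper} together give
(\ref{eq.new}). In this section, we consider what it would take to
improve either exponent.

By Theorem~\ref{thm.lower}, a construction with
$f(n)\le n^{1/4-\varepsilon}$ for infinitely many $n$ would produce
linear spaces with $\rho(h)\ge h^{3+\delta}$ for infinitely many $h$,
where $\delta>0$ depends only on $\varepsilon$. We know of no linear
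spaces that improve the trivial bound (\ref{eq.rholow}) by more than a
constant factor.

An improvement of the exponent $1/5$, on the other hand, would say
something about every finite projective plane. For a projective plane
$\Pi$ of order $q$, let $\sigma(\Pi)$ denote the largest size of a set
$S$ of points such that
\begin{itemize}
\item no line contains more than $\abs S/3$ points of $S$, and
\item at most $\abs S\log_2q$ lines contain three or more points of $S$.
\end{itemize}
Every arc with at least six points qualifies. A maximal arc with $a$
points satisfies $\binom a2(q+1)\ge q^2+q+1$, and so $a>\sqrt{2q}$.
Thus $\sigma(\Pi)>\sqrt{2q}$ when $q$ is large.

\begin{theorem}\label{thm.planes}
If $\Pi$ is a projective plane of sufficiently large order $q$ and
$s=\sigma(\Pi)+1$, then $N(s)\ge\lfloor s/8\rfloor q^2$.
\end{theorem}

\begin{proof}
Colour $\Pi$ uniformly at random. Consider a set of $s$ points that has
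three or more points on each of more than $s\log_2q$ lines. On each of
these lines, the set is monochromatic with probability at most $1/4$,
and these events are independent. Hence the set is independent in the
split hypergraph with probability less than $q^{-2s}$. The number of
sets of $s$ points is at most $(2q^2)^s/s!\le q^{2s}$, and so we may
fix a colouring in which no such set is independent.

By Theorem~\ref{thm.k5}, there is a $D_2$-free hypergraph on $q+1$
vertices with no clique of size five and with independence number
$O(q^{1/3}\log^{4/3}q)$; for large $q$, this number is at most $s/3$.
On each of the two colour classes of each line, place an induced
sub-hypergraph of this hypergraph. Add all these hyperedges to the
split hypergraph and call the result $\ch$. Each line now induces the
join of its colour classes, and so $\ch$ is $D_2$-free by
(\ref{eq.join}) and Theorem~\ref{thm.glue}. Moreover, $\omega(\ch)\le8$
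and every independent set has at most $s/3$ points on each line.

An independent set of size $s$ would thus satisfy both conditions in
the definition of $\sigma(\Pi)$, which is impossible. Hence
$\alpha(\ch)<s$, and the join of $\lfloor s/8\rfloor$ copies of $\ch$
has no homogeneous set larger than $s$.
\end{proof}

In particular, if $f(n)\ge n^c$ for all large $n$, then every
projective plane of order $q$ has
$\sigma(\Pi)=\Omega(q^{2c/(1-c)})$. This exponent equals $1/2$ when
$c=1/5$, and it exceeds $1/2$ as soon as $c>1/5$.

\medskip

We are left with two questions, at most one of which can have an
affirmative answer.

\begin{question}
Is $\rho(h)=h^{3+o(1)}$?
\end{question}

If so, then $f(n)=n^{1/4+o(1)}$ by Theorem~\ref{thm.lower} and
Corollary~\ref{cor.upper}. It would also follow that every projective
plane of order $q$ contains an arc of size $q^{2/3-o(1)}$.

\begin{question}
Are there projective planes $\Pi$ of arbitrarily large order $q$ with
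$\sigma(\Pi)=q^{1/2+o(1)}$?
\end{question}

If so, then Theorem~\ref{thm.planes} shows that the exponent $1/5$ in
Corollary~\ref{cor.lower} is the best possible.

\end{document}
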